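\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\sT}{\mathcal T}
\newcommand{\sC}{\mathcal C}
\newcommand{\sH}{\mathcal H}
\newcommand{\Mag}{\operatorname{Mag}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Almost sure convergence and asymptotic expansions\\ for the magnitude of self-similar sets}
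\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact growth, as $t\to\infty$, of the magnitude and the maximum diversity of a dilated self-similar set $tF$ in $\R^d$. The result covers every deterministic set with the open set condition, and random sets such as fractal percolation. After division by $t^{\dim F}$, both functionals factorize asymptotically into a positive deterministic function, which is constant or log-periodic, and a martingale limit. We deduce that the uniform measure of Leinster and Roff exists and is the natural measure on $F$. For sets of finite type with a common contraction ratio we obtain complete expansions with exponentially small remainder. For the Sierpi\'nski gasket this proves the law predicted by Willerton, apart from the value of its bounded second term.
\end{abstract}

\section{Introduction}\label{sec:intro}

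For a finite set $A\subset\R^d$ the matrix $(e^{-|x-y|})_{x,y\in A}$ is positive definite. The sum of the entries of its inverse is the \emph{magnitude} $\Mag(A)$. The magnitude of a compact set $K\subset\R^d$ is the supremum of the magnitudes of its finite subsets \cite{Leinster,Meckes13}. A close relative is the \emph{maximum diversity}
\begin{align}\label{eq:div}
 \Div(K):=\max_\mu\Big(\iint e^{-|x-y|}\,\mu(dx)\,\mu(dy)\Big)^{-1},
\end{align}
where $\mu$ ranges over the probability measures on $K$, see \cite{Meckes13,LR}. Both are set to $0$ for $K=\emptyset$. They measure the effective number of points of $K$, and geometric information is read off from their values on the dilates $tK$ as $t\to\infty$. The leading term of $\Mag(tK)$ gives the volume \cite{BC}. For smooth domains and manifolds there are full expansions in curvature integrals \cite{GG,GGL}.

Fractals were among the first examples studied. Leinster and Willerton \cite[Theorem~11]{LW} showed that the ternary Cantor set has magnitude $f(t)t^{\log_32}+o(1)$, where $f(3t)=f(t)$. Their proof uses an explicit formula that is special to the line. They interpreted the result as an instance of an asymptotic inclusion-exclusion principle. From this principle and from numerical evidence, Willerton \cite[Section~3.5]{Willerton} predicted for the Sierpi\'nski gasket $G$ that
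\begin{align}\label{eq:prediction}
 \Mag(tG)\approx f(t)\,t^{\log_23}+\tfrac32,\qquad f(2t)=f(t).
\end{align}
Meckes \cite{Meckes15} later proved that $\Mag(tK)$ and $\Div(tK)$ are always comparable and that their growth exponent is the Minkowski dimension of $K$. To our knowledge no asymptotic formula, not even to leading order, has been proved for a self-similar set of non-integer dimension that is not contained in a line. A related question was raised by Leinster and Roff \cite{LR}. They call the weak limit of the maximizers in \eqref{eq:div} for $tK$, pulled back to $K$, the \emph{uniform measure} of $K$. They identify it for subsets of $\R^d$ of positive volume and ask how it is related to Hausdorff measure.

In this article we determine the leading asymptotics and the uniform measure of all self-similar sets with the open set condition, and of their random counterparts. The strategy comes from the work of Klatt and Winter \cite{KW} on intrinsic volumes of fractal percolation. They expand the functional by inclusion-exclusion over the first-level pieces, show that the intersection terms are of lower order, and sum these terms over the construction tree with Nerman's renewal theorem \cite{Nerman,Gatzouras}. The limit then splits into a geometric and a random factor. Magnitude, however, is not a valuation, and even disjoint pieces interact. We therefore use inclusion-exclusion as the \emph{definition} of the intersection terms. Our main estimate, valid for arbitrary compact sets, shows that such a term comes only from the region where all the sets involved are close to each other.

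\textbf{Outline.} Section~\ref{sec:main} states the limit theorem and its consequences, and Section~\ref{sec:additional} states the complete expansions. Section~\ref{sec:prelim} collects the tools. The limit theorem and the main estimate are proved in Section~\ref{sec:proof}. The uniform measure is treated in Section~\ref{sec:uniform} and the expansions in Section~\ref{sec:expansions}.

\section{Almost sure convergence of the rescaled magnitude}\label{sec:main}

Throughout, $\Psi$ stands for either $\Mag$ or $\Div$. Let $(\Phi_1,\dots,\Phi_\nu)$ be a random finite family of similarities of $\R^d$ with ratios $r_1,\dots,r_\nu$. Let $F$ be the random self-similar set obtained by iterating independent copies of this family, see Section~\ref{sec:prelim}. We assume the following.
\begin{itemize}
\item[(H1)] There are constants $N$ and $0<r_{\min}\le r_{\max}<1$ such that $\nu\le N$ and $r_i\in[r_{\min},r_{\max}]$ almost surely. Moreover, $\E\nu>1$.
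\item[(H2)] There is a bounded open set $O$ such that the $\Phi_i(O)$ are almost surely disjoint subsets of $O$, and $\P(F\cap O\ne\emptyset)>0$.
\end{itemize}
By Schief's theorem \cite{Schief}, every deterministic system of at least two maps with the open set condition satisfies (H1) and (H2). So does \emph{fractal percolation}, in which $[0,1]^d$ is cut into $M^d$ equal cubes, each is kept independently with probability $p\in(M^{-d},1]$, and the step is repeated inside the kept cubes.

Define $D>0$ by $\E\sum_ir_i^D=1$. It is the dimension of $F$, almost surely on $\{F\neq\emptyset\}$. Let $W_\infty$ be the limit of the associated martingale \eqref{eq:W}. The system is \emph{lattice} with span $\lambda>0$ if all $\log r_i$ lie in $\lambda\Z$ almost surely and $\lambda$ is maximal with this property. If there is no such $\lambda$, it is \emph{nonlattice}.

\begin{thm}\label{thm:main}
Assume \textup{(H1)} and \textup{(H2)}. There is a deterministic continuous function $P=P_\Psi:(0,\infty)\to(0,\infty)$ such that, as $t\to\infty$,
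\begin{align}\label{eq:main}
 t^{-D}\Psi(tF)-P(t)\,W_\infty\to0\qquad\text{almost surely and in }L^2 .
\end{align}
In the nonlattice case $P$ is constant. In the lattice case $P(e^\lambda t)=P(t)$ for all $t>0$.
\end{thm}

A formula for $P$ is given in \eqref{eq:P}. It contains all the dependence on the positions of the pieces, while $W_\infty$ depends only on the tree of contraction ratios.

\begin{cor}\label{cor:examples}
\textup{(i)} If $F\subset\R^d$ is a deterministic self-similar set with the open set condition, then $\Psi(tF)\sim P(t)t^D$. In the nonlattice case $\lim_{t\to\infty}t^{-D}\Psi(tF)$ exists in $(0,\infty)$.

\textup{(ii)} For fractal percolation $P(Mt)=P(t)$, and
\[
 \E\Psi(tF)\sim P(t)\,t^D,\qquad t^{-2D}\Var\Psi(tF)-P(t)^2\,\frac{1-p}{M^dp-1}\to0 .
\]
\end{cor}
\begin{proof}
In (i) we have $W_\infty=1$. In (ii), $W_\infty$ is the normalized limit of a Galton--Watson process with offspring law $\mathrm{Bin}(M^d,p)$. It has mean $1$ and variance $(1-p)/(M^dp-1)$.
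\end{proof}

The random factor in (ii) is the one found in \cite{KW} for the intrinsic volumes. On the line, the periodic factor in (i) cannot be dispensed with.

\begin{cor}\label{cor:line}
Let $F\subset\R$ be a deterministic self-similar set with the open set condition and $D<1$. Then $t^{-D}\Mag(tF)$ converges if and only if the system is nonlattice.
\end{cor}
\begin{proof}
Assume the system is lattice, and let $V(\eps)$ be the length of the $\eps$-neighbourhood of $F$. By \cite{Gatzouras}, $V(\eps)=\eps^{1-D}(Q(\eps)+o(1))$ as $\eps\to0$, with $Q$ continuous and $Q(e^\lambda\eps)=Q(\eps)$. By \cite{KoW}, $Q$ is not constant. For compact $K\subset\R$ one has $\Mag(K)=\frac12\int\sech^2(\dist(x,K))\,dx$, see \cite[Section~3.2]{Leinster}. With $\varphi:=-(\sech^2)'$ this gives $\Mag(tF)=\frac t2\int_0^\infty V(x/t)\varphi(x)\,dx$. By dominated convergence,
\[
 P(t)=\tfrac12\int_0^\infty x^{1-D}Q(x/t)\,\varphi(x)\,dx .
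\]
So the Fourier coefficients of $P$ in $\log t$ are those of $Q(1/\cdot)$ multiplied by numbers $\frac12\int_0^\infty x^{1-z}\varphi(x)\,dx$ with $\operatorname{Re}z=D$. Integrating by parts twice and using $\tanh x=\sum_{k\text{ odd}}8x/(4x^2+\pi^2k^2)$, where $k\geq1$, we get
\[
 \int_0^\infty x^{1-z}\varphi(x)\,dx=z(1-z)\,\frac{2^{z+1}\pi^{-z}}{\cos(\pi z/2)}\sum_{k\text{ odd}}k^{-1-z}.
\]
The sum is nonzero by its Euler product. Hence $P$ is not constant. The converse is Corollary~\ref{cor:examples}(i).
\end{proof}

For $F\ne\emptyset$, let $\mu_t$ be the unique probability measure on $F$ that minimizes $\iint e^{-t|x-y|}\mu(dx)\mu(dy)$. Let $\mu_F$ be the natural probability measure on $F$, defined in Section~\ref{sec:prelim}. For deterministic $F$ it is the normalized $D$-dimensional Hausdorff measure on $F$ \cite{Hutchinson}.

\begin{thm}\label{thm:uniform}
Assume \textup{(H1)} and \textup{(H2)}. Almost surely on $\{F\neq\emptyset\}$, $\mu_t\to\mu_F$ weakly as $t\to\infty$. In particular, the uniform measure of a deterministic self-similar set with the open set condition exists and equals its normalized Hausdorff measure.
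\end{thm}

No averaging over $t$ is needed here in the lattice case, since the periodic factor cancels in the normalization.

\section{Additional results: complete expansions}\label{sec:additional}

If the pieces of $F$ can touch in only finitely many ways, every term of the asymptotics can be described. Consider a deterministic system in which all maps have the same ratio $r$. Write $\Phi_\sigma$ for the composition along a word $\sigma$, and $F_\sigma:=\Phi_\sigma(F)$. As in \cite{BM}, the system is of \emph{finite type} if there are only finitely many isometries $\Phi_\sigma^{-1}\Phi_\tau$ with $|\sigma|=|\tau|$ and $F_\sigma\cap F_\tau\neq\emptyset$. Examples are all strongly separated systems with a common ratio, the Sierpi\'nski gasket and the Sierpi\'nski carpet.

\begin{thm}\label{thm:expansion}
Consider either of the following situations.
\begin{itemize}
\item[\textup{(a)}] $F$ is generated by a system of finite type with common ratio $r$ and the open set condition, and $u(t):=\Psi(tF)$.
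\item[\textup{(b)}] $F$ is fractal percolation, $r:=1/M$, and $u(t):=\E\Psi(tF)$.
\end{itemize}
Then there is $c>0$ such that, as $t\to\infty$,
\begin{align}\label{eq:expansion}
 u(t)=\sum_{\omega,k}P_{\omega,k}(t)\,t^{\omega}(\log t)^k+O(e^{-ct}).
\end{align}
The sum is finite and the functions $P_{\omega,k}$ are continuous with $P_{\omega,k}(rt)=P_{\omega,k}(t)$. The numbers $r^{-\omega}$ are nonzero eigenvalues of a matrix $A$ that records how the pieces meet and is the same for $\Mag$ and $\Div$. The power $k\geq0$ is less than the size of the largest Jordan block of $r^{-\omega}$.
\end{thm}

The matrix is defined in Section~\ref{sec:expansions}, where we also compute the following cases.

\begin{cor}\label{cor:gasket}
\textup{(i)} Let $G$ be the equilateral Sierpi\'nski gasket and $G'$ its translate by one of its side vectors. Then
\begin{align}\label{eq:gasket}
 \Psi(tG)=P(t)\,t^{\log_23}+\tfrac32\,j(t)+O(e^{-ct}),
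\end{align}
where $P>0$ and $j$ are continuous and invariant under $t\mapsto2t$, and
\begin{align}\label{eq:j}
 j(t)=\lim_{k\to\infty}\big[2\Psi(2^ktG)-\Psi\big(2^kt(G\cup G')\big)\big].
\end{align}

\textup{(ii)} For the Sierpi\'nski carpet, $\Psi(tF)=P(t)t^{\log_38}+P_1(t)\,t+P_0(t)+O(e^{-ct})$, where $P>0$, $P_1$ and $P_0$ are continuous and invariant under $t\mapsto3t$.

\textup{(iii)} For fractal percolation, $\E\Psi(tF)=P(t)t^D+O(t^{2D-d-1})$.
\end{cor}

\begin{rem}\label{rem:open}
Formula \eqref{eq:gasket} proves \eqref{eq:prediction} up to a bounded error and identifies that error. The term $\frac32$ in \eqref{eq:prediction} is exact if and only if $j\equiv1$, that is, if and only if the contact point of $G$ and $G'$ counts asymptotically as exactly one point. We do not decide this. Outside the line we also do not decide when $P$ is constant in the lattice case.
\end{rem}

\section{Random self-similar sets, a renewal theorem and a variational formula}\label{sec:prelim}

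\paragraph{The construction tree.}
We refer to \cite{Falconer,Graf,MW} for the facts in this paragraph. Put $J:=\overline O$. After rescaling we may assume $\diam J\le1$. Attach to each finite word $\sigma$ over $\{1,\dots,N\}$ an independent copy $(\Phi^{(\sigma)}_i)_{i\le\nu^{(\sigma)}}$ of the random family. The tree $\sT$ contains the empty word, and it contains $\sigma i$ if $\sigma\in\sT$ and $i\le\nu^{(\sigma)}$. Its words of length $k$ form $\sT_k$. Starting from the identity, let $\Phi_{\sigma i}:=\Phi_\sigma\circ\Phi_i^{(\sigma)}$. Let $r_\sigma$ be the ratio of $\Phi_\sigma$ and $J_\sigma:=\Phi_\sigma(J)$. Then
\[
 F:=\bigcap_{k\ge0}\bigcup_{\sigma\in\sT_k}J_\sigma .
\]
For any random object $X$, we write $X^{(\sigma)}$ for its copy built from the subtree rooted at $\sigma$. With $F_\sigma:=\Phi_\sigma(F^{(\sigma)})\subset J_\sigma$ we have $F=\bigcup_{\sigma\in\sT_k}F_\sigma$. Under (H1) the martingale limit
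\begin{align}\label{eq:W}
 W_\infty:=\lim_{k\to\infty}\sum_{\sigma\in\sT_k}r_\sigma^D
\end{align}
lies in $L^2$, has mean $1$, and is positive almost surely on $\{F\ne\emptyset\}$. On this event there is a probability measure on the infinite branches of $\sT$ that gives mass $r_\sigma^DW_\infty^{(\sigma)}/W_\infty$ to the branches through $\sigma$. Its image in $F$ is $\mu_F$.

For $0<\eps<1$, let $\sC(\eps)$ be the set of $\sigma\in\sT$ with $r_\sigma\le\eps$ whose parent has ratio greater than $\eps$. These words have bounded length and satisfy $r_\sigma\ge r_{\min}\eps$, and their sets $F_\sigma$ cover $F$. Their subtrees are independent copies of the whole tree, independent of the part of the construction that determines $\sC(\eps)$. Hence
\begin{align}\label{eq:cut}
 W(\eps):=\sum_{\sigma\in\sC(\eps)}r_\sigma^D
\end{align}
is a conditional expectation of $W_\infty$. In particular $\E W(\eps)=1$.

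\paragraph{The renewal theorem.}
Put $m(D):=\E\sum_ir_i^D\log(1/r_i)$. We use the following form of Nerman's theorem \cite{Nerman}, due to Gatzouras \cite[Theorem~3.4]{Gatzouras}.

\begin{thm}\label{thm:nerman}
Assume \textup{(H1)}. Let $(Y_s)_{s\in\R}$ be a process determined by the whole construction that vanishes for $s<0$ and is almost surely continuous almost everywhere. Suppose that $\E\sup_{s\ge0}e^{-Ds}|Y_s|/h(s)<\infty$ for some positive, non-increasing, integrable function $h$. Put $Z_s:=\sum_{\sigma\in\sT}Y^{(\sigma)}_{s+\log r_\sigma}$ and
\begin{align}\label{eq:P}
 P(e^s):=\begin{cases}
 \displaystyle\frac1{m(D)}\int_0^\infty e^{-Dv}\,\E Y_v\,dv&\text{in the nonlattice case,}\\[2ex]
 \displaystyle\frac\lambda{m(D)}\sum_{k\in\Z}e^{-D(s+k\lambda)}\,\E Y_{s+k\lambda}&\text{in the lattice case.}
 \end{cases}
\end{align}
Then $e^{-Ds}Z_s-P(e^s)W_\infty\to0$ almost surely. Here $s\to\infty$ in the nonlattice case, and $s\to\infty$ along any fixed coset of $\lambda\Z$ in the lattice case.
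\end{thm}

\paragraph{A variational formula.}
Both functionals depend only on the metric of $K$. We may therefore regard $\R^d$ as a subspace of $\R^n$ with $n=2q-1$ odd. As in \cite{BC}, this makes the relevant Sobolev norm local. Let $\sH:=H^q(\R^n)$, which is a space of continuous functions, and let
\[
 \langle f,g\rangle:=\int_{\R^n}\mathfrak e(f,g)\,dy,\qquad
 \mathfrak e(f,g):=\frac1{n!\,\kappa_n}\sum_{j=0}^q\binom qj\,\nabla^jf\cdot\nabla^jg .
\]
Here $\kappa_n$ is the volume of the unit ball. Write $\mathfrak e(f):=\mathfrak e(f,f)$. Meckes \cite{Meckes15} showed that $e^{-|x-y|}$ is the reproducing kernel of $\sH$ and that, for compact $K$,
\begin{align}\label{eq:variational}
 \Psi(K)=\min\{\|h\|^2: h\in\sH,\ h(K)\subset\Lambda\}
\end{align}
holds for $\Psi=\Mag$ with $\Lambda=\{1\}$.

The same formula holds for $\Psi=\Div$ with $\Lambda=[1,\infty)$. To see this, let $\zeta_K$ maximize $2\zeta(K)-\iint e^{-|x-y|}\zeta(dx)\zeta(dy)$ over finite positive measures $\zeta$ on $K$. The maximizer exists by compactness. It is unique because the kernel has a positive Fourier transform. Optimizing over the total mass shows that the maximum is $\Div(K)$, that $\zeta_K(K)=\Div(K)$, and that $\zeta_K/\zeta_K(K)$ is the maximizer in \eqref{eq:div}. The first-order conditions say that $U:=\int e^{-|\cdot-y|}\zeta_K(dy)$ satisfies
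\begin{align}\label{eq:KKT}
 U\ge1\ \text{ on }K,\qquad U=1\ \text{ on }\operatorname{supp}\zeta_K .
\end{align}
Thus $\|U\|^2=\Div(K)$. If $h\ge1$ on $K$, then $\langle h,U\rangle=\int h\,d\zeta_K\ge\|U\|^2$, so $\|h\|\ge\|U\|$. This proves \eqref{eq:variational}.

Call $h\in\sH$ \emph{admissible} for $K$ if $h(K)\subset\Lambda$. The admissible functions form a closed convex set. So the minimizer $h_K$ is unique, with $h_\emptyset=0$, and
\begin{align}\label{eq:VI}
 \langle h_K,h_K-f\rangle\le0\qquad\text{for every admissible }f.
\end{align}
Substituting $h(\cdot/a)$ in \eqref{eq:variational} multiplies the $j$-th term of the norm by $a^{n-2j}$. Hence
\begin{align}\label{eq:scaling}
 a^{-1}\Psi(K)\le\Psi(aK)\le a^n\Psi(K),\qquad a\ge1,
\end{align}
and $t\mapsto\Psi(tK)$ is continuous.

From now on $c,C$ denote positive constants that may change from line to line. Let $\mathcal N(K)$ be the largest number of points of $K$ with mutual distances at least $1$. Then
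\begin{align}\label{eq:packing}
 c\,\mathcal N(K)\le\Psi(K)\le C\,\mathcal N(K).
\end{align}
The lower bound is the Sobolev inequality on disjoint balls of radius $\frac12$. For the upper bound, let $g_K$ be a mollification of the indicator of the $\frac12$-neighbourhood of $K$. It can be chosen equal to $1$ on $K$, supported in the $1$-neighbourhood of $K$, and with $\mathfrak e(g_K)\le C$ pointwise, where $C$ depends only on $n$.

Finally, $\Psi(K)$ is the supremum of the values of $\Psi$ on finite subsets of $K$. It is therefore lower semicontinuous in the Hausdorff metric, and $\Psi(tF)$ is a random variable.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For compact sets $K_1,\dots,K_k\subset\R^n$ we define the \emph{intersection term}
\begin{align}\label{eq:I}
 I(K_1,\dots,K_k):=\sum_{\emptyset\ne T\subset\{1,\dots,k\}}(-1)^{|T|-1}\,\Psi\Big(\bigcup_{i\in T}K_i\Big).
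\end{align}
If $\Psi$ were a valuation, this would equal $\Psi(K_1\cap\dots\cap K_k)$. In any case, M\"obius inversion gives
\begin{align}\label{eq:IE}
 \Psi(K_1\cup\dots\cup K_k)=\sum_{\emptyset\ne T\subset\{1,\dots,k\}}(-1)^{|T|-1}\,I(K_i:i\in T).
\end{align}
We need two estimates. Their proofs follow that of the theorem.

\begin{prop}\label{prop:overlap}
There are $c,C>0$, depending only on $n$, such that for all compact sets $K_1,\dots,K_k\subset\R^n$,
\[
 |I(K_1,\dots,K_k)|\le C\,2^k\int_{\R^n}\exp\Big(-c\max_{i}\dist(x,K_i)\Big)\,dx .
\]
Here $\dist(x,\emptyset):=\infty$.
\end{prop}

\begin{lem}\label{lem:boundary}
Assume \textup{(H1)} and \textup{(H2)}, and let $b>0$. There are $\gamma,C>0$ such that
\[
 X(\eps):=\sum_{\tau\in\sC(\eps)}\exp\big(-b\,\dist(J_\tau,\R^d\setminus O)/\eps\big)
\]
satisfies $\E X(\eps)\le C\eps^{\gamma-D}$ for all $0<\eps<1$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
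Put $Z_s:=\Psi(e^sF)$ for $s\ge0$ and $Z_s:=0$ for $s<0$. Let
\begin{align}\label{eq:Y}
 Y_s:=Z_s-\sum_{i=1}^\nu Z^{(i)}_{s+\log r_i}.
\end{align}
The process $Y$ vanishes for $s<0$ and has at most $N+1$ discontinuities. Iterating \eqref{eq:Y} yields $Z_s=\sum_{\sigma\in\sT}Y^{(\sigma)}_{s+\log r_\sigma}$. The iteration terminates because $s+\log r_\sigma<0$ for all long words.

We now check the integrability condition of Theorem~\ref{thm:nerman}. By \eqref{eq:packing}, $|Y_s|$ is bounded by a constant on each bounded range of $s$. Let $k\ge\log(1/r_{\min})$ be an integer, let $s\in[k,k+1)$, and put $\eps:=e^{-k-1}$. Then $Z^{(i)}_{s+\log r_i}=\Psi(e^sF_i)$, and \eqref{eq:IE} gives
\[
 Y_s=\sum_{T\subset\{1,\dots,\nu\},\,|T|\ge2}(-1)^{|T|-1}\,I(e^sF_i:i\in T).
\]
Apply Proposition~\ref{prop:overlap} and keep only two members of each $T$ in the maximum. This gives
\begin{align}\label{eq:pairs}
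 |Y_s|\le C\sum_{i\ne j}\int_{\R^n}\exp\big(-c\max\{\dist(x,e^sF_i),\dist(x,e^sF_j)\}\big)\,dx .
\end{align}
The set $e^sF_i$ is covered by the sets $Q_\tau:=e^s\Phi_i(J^{(i)}_\tau)$ with $\tau\in\sC^{(i)}(\eps)$, each of diameter at most $1$. For every $x$,
\[
 \max\{\dist(x,Q_\tau),\dist(x,e^sF_j)\}\ge\tfrac12\dist(x,Q_\tau)+\tfrac14\dist(Q_\tau,e^sF_j).
\]
So the integral in \eqref{eq:pairs} is at most $C\sum_\tau\exp(-\frac c4\dist(Q_\tau,e^sF_j))$. By (H2), $F_j\subset\Phi_j(J)$ does not meet $\Phi_i(O)$. Therefore
\[
 \dist(Q_\tau,e^sF_j)\ge\frac{r_{\min}}{e\,\eps}\,\dist(J_\tau^{(i)},\R^d\setminus O).
\]
Taking $b:=c\,r_{\min}/(4e)$ in Lemma~\ref{lem:boundary}, we obtain
\[
 \E\sup_{k\le s<k+1}|Y_s|\le C\,\E\sum_{i=1}^\nu X^{(i)}(e^{-k-1})\le Ce^{(D-\gamma)k}.
\]
Summation over $k$ shows that
\begin{align}\label{eq:integrable}
 \E\sup_{s\ge0}e^{-(D-\gamma/2)s}|Y_s|<\infty .
\end{align}
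Thus Theorem~\ref{thm:nerman} applies with $h(s)=e^{-\gamma s/2}$, and we define $P$ by \eqref{eq:P}.

Next we show that $P$ is positive. Taking expectations in \eqref{eq:Y} gives a renewal equation for $e^{-Ds}\E Z_s$ with step distribution $\E\sum_ir_i^D\delta_{-\log r_i}$. Its forcing term $e^{-Ds}\E Y_s$ decays exponentially by \eqref{eq:integrable} and has only countably many discontinuities. So it is directly Riemann integrable. By the classical renewal theorem \cite[Chapter~XI]{Feller},
\begin{align}\label{eq:mean}
 e^{-Ds}\E Z_s-P(e^s)\to0,
\end{align}
along each coset of $\lambda\Z$ in the lattice case.

Now take $\eps=e^{-s}$. By \eqref{eq:cut} we have $\E\#\sC(\eps)\ge\eps^{-D}$. The expected number of $\sigma\in\sC(\eps)$ with $F_\sigma\ne\emptyset$ is therefore at least $\P(F\ne\emptyset)\,\eps^{-D}$. The sets $\Phi_\sigma(O)$, $\sigma\in\sC(\eps)$, are disjoint, have diameter at most $\eps$, and each contains a $d$-dimensional ball of radius $c\eps$. Hence a ball of radius $\eps$ meets only boundedly many $J_\sigma$. Choosing points in the nonempty sets $F_\sigma$ one after another, we find that $\mathcal N(F/\eps)$ is at least a constant times the number of these sets. By \eqref{eq:packing}, $\E Z_s\ge ce^{Ds}$. So $P\ge c>0$ by \eqref{eq:mean}.

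By \eqref{eq:scaling}, the function $s\mapsto\log(e^{-Ds}\E Z_s)$ is Lipschitz on $[0,\infty)$. On $\{F\neq\emptyset\}$ the same holds for $s\mapsto\log(e^{-Ds}Z_s)$, with a deterministic constant. The first fact and \eqref{eq:mean} show that $\log P(e^s)$ is Lipschitz. Hence $P$ is continuous and, being periodic or constant, bounded. In the lattice case, Theorem~\ref{thm:nerman} holds almost surely along a countable dense family of cosets simultaneously. The second fact then extends the convergence to all $s\to\infty$. On $\{F=\emptyset\}$ both terms in \eqref{eq:main} vanish. This proves almost sure convergence.

Finally, for $t>1$, \eqref{eq:packing} gives $\Psi(tF)\le C\,\#\sC(1/t)\le Ct^DW(1/t)$. The variables $W(1/t)^2$ are uniformly integrable, because $W(1/t)$ is a conditional expectation of $W_\infty\in L^2$. Convergence in $L^2$ follows.
\end{proof}

Boundary estimates like Lemma~\ref{lem:boundary} go back to Lalley \cite{Lalley} and Gatzouras \cite{Gatzouras}. We prove the version needed here.

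\begin{proof}[Proof of Lemma~\ref{lem:boundary}]
Since $\P(F\cap O\ne\emptyset)>0$, there are $\ell\geq1$ and $\eta>0$ such that, with positive probability, some $\sigma\in\sT_\ell$ has $\dist(J_\sigma,\R^d\setminus O)\ge\eta$. Call such words \emph{inner}. The expected sum of $r_\sigma^D$ over the words of $\sT_\ell$ that are not inner is then at most some $\theta\in(0,1)$.

Given $\eps$, let $k\geq0$ be maximal with $r_{\min}^{k\ell}\ge\sqrt\eps$. Split each $\sigma\in\sT_{k\ell}$ into $k$ blocks of length $\ell$. Call $\sigma$ \emph{outer} if no block is inner in the subtree rooted at the prefix preceding it. By independence, the expected sum of $r_\sigma^D$ over the outer words is at most $\theta^k$. If $\sigma$ is not outer, it has an inner block after some prefix $\rho$. Since $\Phi_\rho(O)\subset O$, this implies
\[
 \dist(J_\sigma,\R^d\setminus O)\ge\eta r_\rho\ge\eta\sqrt\eps .
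\]

Every word in $\sC(\eps)$ extends a word in $\sT_{k\ell}$. Given the first $k\ell$ generations, the sum of $r_\tau^D$ over the $\tau\in\sC(\eps)$ extending $\sigma$ has mean $r_\sigma^D$, by \eqref{eq:cut}. As $r_\tau\ge r_{\min}\eps$, we conclude that
\[
 \E X(\eps)\le(r_{\min}\eps)^{-D}\big(\theta^k+e^{-b\eta/\sqrt\eps}\big).
\]
The claim follows because $k\ge c\log(1/\eps)-1$.
\end{proof}

The proof of the main estimate uses Agmon's method of exponential weights \cite{Agmon}. What matters is that its constants do not depend on the sets.

\begin{proof}[Proof of Proposition~\ref{prop:overlap}]
For $x\in\R^n$ and $0<\beta\le1$, let
\[
 w_x(y):=\exp\big(-\beta\sqrt{1+|y-x|^2}\big),\qquad E_x(f):=\int w_x\,\mathfrak e(f)\,dy .
\]
Then $0<w_x\le1$ and $|\nabla^jw_x|\le C\beta w_x$ for $1\le j\le q$. The density $\mathfrak e(g)$ controls all derivatives of $g$ of orders $0,\dots,q$ pointwise. By the Leibniz rule we can therefore fix $\beta$, depending only on $n$, so that
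\[
 |\mathfrak e(f,w_xg)-w_x\mathfrak e(f,g)|\le\tfrac14w_x\,\mathfrak e(f)^{1/2}\mathfrak e(g)^{1/2}\qquad\text{for all }f,g\in\sH .
\]
Replacing $g$ by $f-g$, integrating, and using the Cauchy--Schwarz inequality gives
\[
 \langle f,w_x(f-g)\rangle\ge\tfrac34E_x(f)-\tfrac54E_x(f)^{1/2}E_x(g)^{1/2}.
\]
Consequently,
\begin{align}\label{eq:agmon}
 \langle f,w_x(f-g)\rangle\le0\quad\Longrightarrow\quad E_x(f)\le3E_x(g).
\end{align}

Let $K$ be compact. The function $h_K-w_x(h_K-g_K)$ is pointwise a convex combination of $h_K$ and $g_K$, so it is admissible for $K$. By \eqref{eq:VI} and \eqref{eq:agmon},
\begin{align}\label{eq:bounded}
 E_x(h_K)\le3E_x(g_K)\le C\qquad\text{for all $x$ and $K$.}
\end{align}
In particular, the integral of $\mathfrak e(h_K)$ over any ball of radius $1$ is at most $C$.

We claim that if two compact sets $K$ and $L$ coincide in the open ball $B(x,R)$, then
\begin{align}\label{eq:local}
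 |E_x(h_K)-E_x(h_L)|\le Ce^{-\beta R/4}.
\end{align}
By \eqref{eq:bounded} we may assume $R\ge2$. Choose a smooth function $0\le\chi\le1$ that is supported in $B(x,R)$, equals $1$ on $B(x,R-1)$, and has derivatives up to order $q$ bounded by $C$. Put $f:=h_K-h_L$. At every point of $K$ where $\chi\neq0$, both $h_K$ and $h_L$ take values in $\Lambda$. Hence $h_K-w_x\chi f$ is admissible for $K$. In the same way, $h_L+w_x\chi f$ is admissible for $L$. Adding the two inequalities \eqref{eq:VI} gives $\langle f,w_x\chi f\rangle\le0$. We apply \eqref{eq:agmon} with $g=(1-\chi)f$ and then the bound on unit balls:
\[
 E_x(f)\le3E_x\big((1-\chi)f\big)\le C\int_{|y-x|\ge R-1}w_x\big(\mathfrak e(h_K)+\mathfrak e(h_L)\big)\,dy\le Ce^{-\beta R/2}.
\]
The left side of \eqref{eq:local} is at most $E_x(f)^{1/2}\big(E_x(h_K)^{1/2}+E_x(h_L)^{1/2}\big)$. Together with \eqref{eq:bounded}, this proves the claim.

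By Fubini's theorem, $\Psi(K)=a_0\int E_x(h_K)\,dx$ with $a_0:=(\int w_0)^{-1}$. Write $K_T:=\bigcup_{i\in T}K_i$, so that $K_\emptyset=\emptyset$. Then
\[
 I(K_1,\dots,K_k)=a_0\int_{\R^n}\sum_{T\subset\{1,\dots,k\}}(-1)^{|T|-1}E_x(h_{K_T})\,dx .
\]
Given $x$, choose $i$ such that $R:=\dist(x,K_i)$ is maximal. Pair each $T\not\ni i$ with $T\cup\{i\}$. The two terms have opposite signs, and the two unions coincide in $B(x,R)$. By \eqref{eq:local}, the integrand is at most $C2^ke^{-\beta R/4}$ in absolute value. If $K_i=\emptyset$, the paired terms cancel exactly.
\end{proof}

\section{The uniform measure}\label{sec:uniform}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $L\subset K$ be compact sets and let $\zeta$ be the restriction of $\zeta_K$ to $L$. The kernel is positive, so \eqref{eq:KKT} gives $\iint e^{-|x-y|}\zeta(dx)\zeta(dy)\le\zeta(L)$. Using $\zeta$ as a competitor in the maximization problem for $L$, we obtain $\zeta_K(L)\le\Div(L)$. In particular,
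\[
 \mu_t(F_\sigma)\le\frac{\Div(tF_\sigma)}{\Div(tF)}=\frac{\Div(tr_\sigma F^{(\sigma)})}{\Div(tF)},\qquad\sigma\in\sT .
\]
Almost surely, \eqref{eq:main} holds for all the countably many sets $F^{(\sigma)}$ at once. Moreover, $P(r_\sigma t)=P(t)$, and $P$ is bounded away from $0$. Hence, on $\{F\ne\emptyset\}$, the right side tends to $r_\sigma^DW_\infty^{(\sigma)}/W_\infty$.

Let $B\subset\R^d$ be closed and $k\ge1$. Every $J_\sigma$ with $\sigma\in\sT_k$ that meets $B$ lies within distance $r_{\max}^k$ of $B$. Therefore
\[
 \limsup_{t\to\infty}\mu_t(B)\le\sum_{\sigma\in\sT_k,\ J_\sigma\cap B\ne\emptyset}\frac{r_\sigma^DW_\infty^{(\sigma)}}{W_\infty}\le\mu_F\big(\{x:\dist(x,B)\le r_{\max}^k\}\big).
\]
As $k\to\infty$, the right side decreases to $\mu_F(B)$. The portmanteau theorem completes the proof.
\end{proof}

\section{Expansions for sets of finite type}\label{sec:expansions}

The expansions come from a closed recursion among the intersection terms. It rests on two observations.

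\begin{lem}\label{lem:recursion}
\textup{(i)} Let $K_i=\bigcup_{a=1}^NK_{ia}$ for $i=1,\dots,k$, with all sets compact. Then
\[
 I(K_1,\dots,K_k)=\sum_T(-1)^{|T|-k}\,I(K_{ia}:(i,a)\in T),
\]
where $T$ runs through the sets of index pairs that contain at least one pair $(i,a)$ for every $i$.

\textup{(ii)} Let $L_1,\dots,L_k$ be compact sets without a common point. Then $|I(tK_1,\dots,tK_k)|\le Ce^{-ct}$ for all $t\ge1$ and all compact $K_i\subset L_i$. The constants depend only on $n$ and the $L_i$.
\end{lem}
\begin{proof}
(i) In \eqref{eq:I}, expand each $\Psi(\bigcup_{i\in S}K_i)$ by \eqref{eq:IE} in terms of the sets $K_{ia}$, $i\in S$. A set $T$ whose first indices form $S_0$ receives the coefficient $(-1)^{|T|-1}\sum_{S\supset S_0}(-1)^{|S|-1}$. This equals $(-1)^{|T|-k}$ if $S_0=\{1,\dots,k\}$, and $0$ otherwise.

(ii) By compactness, $\max_i\dist(x,L_i)\ge\delta(1+|x|)$ for some $\delta>0$ and all $x$. Proposition~\ref{prop:overlap} gives the bound $Ct^n\int e^{-c\delta t(1+|x|)}\,dx$.
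\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
In case (a), a \emph{cluster} is a nonempty set $\alpha$ of words of a common length $\ell$ whose pieces $F_\sigma$ have a common point. Two clusters have the same \emph{type} if their families $(r^{-\ell}F_\sigma)_{\sigma\in\alpha}$ are congruent. By the open set condition, distinct words give distinct maps. So the finite type condition leaves only finitely many types. Choose one cluster $\alpha$ of each type and put
\[
 v_\alpha(t):=I(tr^{-\ell}F_\sigma:\sigma\in\alpha).
\]
Split each piece into its children and apply Lemma~\ref{lem:recursion}(i). A family $T$ of children that is a cluster of type $\alpha'$ contributes $(-1)^{|T|-|\alpha|}v_{\alpha'}(rt)$. Every other family contributes $O(e^{-ct})$, by Lemma~\ref{lem:recursion}(ii). Let $A_{\alpha\alpha'}$ be the sum of the signs of the child clusters of type $\alpha'$.

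In case (b), a cluster is a nonempty set $\alpha\subset\Z^d$ such that the cubes $z+[0,1]^d$, $z\in\alpha$, have a common point. Types are taken up to translation. With independent copies $F^{z}$ of $F$, put $v_\alpha(t):=\E\,I(t(z+F^z):z\in\alpha)$. We split the cubes into their children as before. An intersection term vanishes if one of its arguments is empty. So a child cluster $T$ of type $\alpha'$ contributes $(-1)^{|T|-|\alpha|}p^{|T|}v_{\alpha'}(rt)$, and summing these coefficients defines $A$. Lemma~\ref{lem:recursion}(ii), with the child cubes as the sets $L_i$, bounds the remaining terms.

In both cases $v=(v_\alpha)$ is continuous, $u$ is its component for the one-element cluster, and
\begin{align}\label{eq:rec}
 v(t)=A\,v(rt)+\xi(t),\qquad|\xi(t)|\le Ce^{-ct}\quad\text{for }t\ge1 .
\end{align}
Decompose the space into two $A$-invariant subspaces, such that $A$ is nilpotent on the first and invertible on the second. Write $v=v_0+v_1$ and $\xi=\xi_0+\xi_1$ accordingly. Finitely many iterations of \eqref{eq:rec} show that $v_0(t)=O(e^{-ct})$, with a smaller $c$. On the second subspace put
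\begin{align}\label{eq:vinfty}
 v_\infty(t):=\lim_{k\to\infty}A^{-k}v_1(r^{-k}t)=v_1(t)+\sum_{k\ge1}A^{-k}\xi_1(r^{-k}t).
\end{align}
The norm of $A^{-k}$ grows at most exponentially in $k$, while $\xi_1(r^{-k}t)$ decays doubly exponentially. So the series converges locally uniformly on $(0,\infty)$ and is $O(e^{-ct})$ as $t\to\infty$. By construction, $v_\infty(t)=Av_\infty(rt)$.

Choose a complex matrix $B$ with $r^{-B}=A$ on the second subspace. Then $t^{-B}v_\infty(t)$ is continuous and invariant under $t\mapsto rt$. Writing $t^B$ in Jordan form gives \eqref{eq:expansion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gasket}]
In each case, Theorem~\ref{thm:main} identifies the coefficient of $t^D$ with the positive function $P$.

(i) No three pieces of the same level have a common point, and all touching pairs are congruent after rescaling. So there are two types, with functions $\Psi(tG)$ and $I(tG,tG')$. A single piece has three children, which form three touching pairs. A touching pair has exactly one child cluster that meets both members, namely the pair at the contact point. Hence
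\[
 A=\begin{pmatrix}3&-3\\0&1\end{pmatrix}.
\]
By \eqref{eq:vinfty}, the second component of $v_\infty$ is the function $j$ in \eqref{eq:j}, and $j(2t)=j(t)$. The first component $u_\infty$ satisfies $u_\infty(2t)=3u_\infty(t)-3j(t)$. So $u_\infty-\frac32j$ is multiplied by $3$ when $t$ is doubled, which proves \eqref{eq:gasket}.

(ii) The carpet contains the boundary of the unit square, so pieces meet exactly where their squares do. Order the clusters by the dimension $2$, $1$ or $0$ of the common face of their squares. A cluster has, respectively, $8$, $3$ or $1$ child clusters of its own type. All its other child clusters have a common face of smaller dimension. Thus $A$ is block triangular with scalar diagonal blocks $8$, $3$ and $1$. It is therefore diagonalizable, and no logarithms occur.

(iii) Let $\alpha$ consist of $k$ cubes with a common face of dimension $i$. The common face of a child cluster lies in this face. If it also has dimension $i$, it is one of $M^i$ subfaces, and each cube of $\alpha$ has exactly one child containing that subface. The child cluster then has the type of $\alpha$. So $A$ is block triangular with respect to $i$, and its diagonal blocks are diagonal matrices with entries $M^ip^k$.

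For $i=d$ the entry is $M^dp=M^D$. For $i=d-1$ we have $k=2$, and all entries equal $M^{d-1}p^2=M^{2D-d-1}$. For $i\le d-2$ we have $k\ge2$, so the entries are strictly smaller. The two largest eigenvalues therefore have only trivial Jordan blocks, and the claim follows from \eqref{eq:expansion}.
\end{proof}

\end{document}
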